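\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proofof}[1]{\noindent{\bf Proof of #1:}}{\qed\medskip}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\eins}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\KL}{KL}

\title{Minimax Classification Rates under Arbitrary Margin Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Margin conditions restrict how much mass and how much label noise a distribution may have near its decision boundary. We give a formula for the minimax excess risk under arbitrary bounds on the joint distribution of distance and noise, and for an arbitrary, suitably normalized class of decision functions. The formula is sharp up to a factor $\log^3 n$, the class enters only through a fat-shattering dimension, and one rule attains it for all margin conditions simultaneously. The proof rests on a new oracle inequality in which a complex classifier is charged only for the noise on the set where it differs from a simpler one. Under the usual polynomial conditions we remove the logarithm, apart from one critical case, for smooth boundaries, for rectifiable boundaries, and for linear classifiers in Hilbert spaces. The resulting rates improve on those known for histogram rules, support vector machines and neural networks. We also show that confining the critical noise to the decision boundary does not improve the minimax rate, whereas spreading it out can.
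\end{abstract}

\tableofcontents

\section{Introduction}

In binary classification one observes a sample $D=((x_1,y_1),\dots,(x_n,y_n))$, drawn independently from an unknown distribution $P$ on $X\times Y$ with $Y=\{-1,1\}$, and looks for a classifier $f_D$ whose error probability is close to the smallest possible one. How fast this can be achieved depends on the complexity of the decision boundary, on the mass near it, and on the amount and location of the label noise.

The effect of the noise alone is well understood. Under the condition of Mammen and Tsybakov \cite{MT,Ts04}, optimal rates are known for VC classes \cite{MN,HWX} and for smooth posterior probabilities \cite{AT}. Much less is known about conditions that involve the distance to the decision boundary. Upper bounds have been proved for support vector machines (SVMs) \cite{SS,SC}, for localized SVMs \cite{BS22} and for neural networks \cite{KOK}, each under its own set of exponents. Blaschzyk and Steinwart \cite{BS18} tied the noise to the distance and showed that the histogram rule then improves on several of the earlier rates. Lower bounds for boundaries that are graphs are given in \cite{GP}, but only without noise. For general function classes there are the classical margin bounds \cite{Ba,KP}, which do not yield fast rates once the Bayes risk is positive. These works leave open which rate a given margin condition really allows.

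In this paper we answer this question in general. Let $\F$ be a class of decision functions, and let $v(r)$ be the number of points that $\F$ can shatter with margin $r$. Write $\eta(x)=P(y=1|x)$. Suppose that the points within distance $r$ of the boundary contribute at most $B(r)$ to the integral of $|2\eta-1|$, and that those among them with $|2\eta-1|\le u$ have mass at most $M(r,u)$. We prove that the minimax excess risk lies between $\eps_n/32$ and $C\eps_n\log^3(n+1)$, where $C$ is a universal constant and
\begin{equation}\label{eq:eps}
\eps_n:=\sup_{r\in[0,1],\ u\in(0,1]}\ \min\Big\{B(r),\ u\,M(r,u),\ \frac{v(r)}{nu}\Big\}.
\end{equation}
Apart from monotonicity and a normalization, nothing is assumed about $v$, $B$ or $M$. The rule that attains the upper bound does not know $B$ or $M$.

Our starting point is the idea of \cite{BS18} to treat points near the boundary and points far from it separately. For a general class there are no cells along which the risk could be split, and the rule does not know which points are near the boundary. We therefore split according to the confidence of the rule itself. The rule forecasts $2\eta-1$. Its confident forecasts are checked against complex classifiers, its hesitant forecasts against simple ones, and a telescoping sum connects the levels. Several ingredients are known. The forecasts are produced by defensive forecasting \cite{VTS}, and checking a forecast on its own level sets is the idea behind multicalibration and omniprediction \cite{HKRR,GKRSW}. Chaining has been combined with PAC-Bayesian bounds in \cite{AB} and with online learning in \cite{GG}. The passage from $v$ to finite sets of classifiers is taken from \cite{AHHM}. What is new, to our knowledge, is the oracle inequality that results, in which every link of the chain pays only for its own noise, and the characterization (\ref{eq:eps}).

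Section \ref{sec:assump} contains the definitions and examples, and Section \ref{sec:main} the rule and the main results. In Section \ref{sec:comp} we compare our rates with the known ones and discuss the location of the noise. The proofs are collected in Section \ref{sec:proofs} and in the appendix.

\section{General Assumptions}\label{sec:assump}

Let $X$ be a measurable space with measurable singletons. We fix a version $\eta$ of the posterior probability and write $\xi:=2\eta-1$, so that small values of $|\xi|$ mean critical noise. We put $\sign 0:=1$. The excess risk of a classifier $h\colon X\to Y$ over the Bayes risk is
\[
\Ex(h)=\int_X|\xi|\,\eins_{\{h\xi<0\}}\,dP_X .
\]

Let $\F$ be a non-empty set of measurable functions $f\colon X\to[-1,1]$, on which we impose the customary measurability assumptions of VC theory. One should think of $|f(x)|$ as the distance of $x$ to the boundary defined by $f$. We set
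\[
\Delta_f:=|f|\cdot\eins_{\{f\xi\ge0\}} .
\]
Thus a point that $f$ misclassifies counts as lying on the boundary, and $\F$ need not contain a Bayes decision function.

A \emph{margin condition} is a pair of functions $B\colon[0,1]\to[0,1]$ and $M\colon[0,1]^2\to[0,1]$ that are non-decreasing in each argument and satisfy $B(1)=M(1,1)=1$. We denote by $\Pc(\F,B,M)$ the set of all $P$ for which some $f\in\F$ satisfies
\begin{equation}\label{eq:cond}
\int_{\{\Delta_f\le r\}}|\xi|\,dP_X\le B(r),\qquad P_X(\Delta_f\le r,\ |\xi|\le u)\le M(r,u)\qquad\text{for all } r,u\in[0,1].
\end{equation}
Every $P$ satisfies some margin condition, since for any $f\in\F$ the left-hand sides of (\ref{eq:cond}) define one after $B(1)$ is raised to $1$.

The conditions of \cite[Chapter 8]{SC} are special cases. Given $c\ge1$, we say that $(P,f)$ has \emph{margin exponent} $\alpha$, \emph{margin-noise exponent} $\beta$, or \emph{noise exponent} $q$ if, respectively,
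\begin{equation}\label{eq:poly}
P_X(\Delta_f\le r)\le(cr)^\alpha,\qquad \int_{\{\Delta_f\le r\}}|\xi|\,dP_X\le(cr)^\beta,\qquad P_X(|\xi|\le u)\le(cu)^q
\end{equation}
for all $r,u\ge0$. The case $q=\infty$ means $|\xi|\ge1/c$ almost surely. The first inequality implies the second with $\beta=\alpha$, so we may always assume $\beta\ge\alpha$. The distance \emph{controls the noise from below} with exponent $\gamma$ if $\Delta_f^\gamma$ is bounded by a multiple of $|\xi|$. Together with the margin exponent $\alpha$, this gives the noise exponent $q=\alpha/\gamma$.

Next we describe the size of $\F$. Points $x_1,\dots,x_k$ are \emph{$r$-shattered}, for $r\in(0,1]$, if for each $\sigma\in Y^k$ there is an $f\in\F$ with $\sigma_if(x_i)\ge r$ for all $i$. Let $v(r)$ be the supremum of the sizes of $r$-shattered sets, or $1$ if there is no such set, and let $v(0):=\infty$. The function $v$ is non-increasing. It is the fat-shattering dimension at level zero, see \cite{Ba}. For the lower bound, and only there, we use the following normalization.
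\begin{itemize}
\item[(A)] The set $X$ is infinite, some point is $1$-shattered, and there is an $x_0\in X$ with $f(x_0)=1$ for all $f\in\F$.
\end{itemize}
The point $x_0$ receives the mass that the margin condition keeps away from the boundary. Every class on an infinite set can be extended to satisfy (A) by adjoining two points to $X$. Alternatively, one can pass to a subclass that satisfies (A) and has a comparable dimension $v$.

For rates without logarithms we need two more precise ways of saying that $v(r)$ behaves like $r^{-\rho}$. A \emph{prior} assigns, in a measurable way, a probability measure $\pi=\pi_\bx$ on $Y^n$ to each $\bx=(x_1,\dots,x_n)\in X^n$. We write $\KL$ for the Kullback--Leibler divergence.
\begin{itemize}
\item[(C$_\rho$)] There is an $A\ge1$ and, for each $n$, a prior $\pi$ with the following property. For all $\bx\in X^n$, $f\in\F$ and $r\in(0,1]$ there is a probability measure $Q$ on $Y^n$ with
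\[
\KL(Q\|\pi_\bx)\le Ar^{-\rho},\qquad Q(\{g: g_t\ne\sign f(x_t)\})\le e^{1-|f(x_t)|/r}\quad(t=1,\dots,n).
\]
\item[(S$_\rho$)] There is an $a\in(0,1]$ such that for every $r\in(0,a]$ there are $k\ge ar^{-\rho}$, points $x_0,\dots,x_k$, and functions $f_\sigma\in\F$, $\sigma\in Y^k$, with $f_\sigma(x_0)=1$ and $f_\sigma(x_i)=\sigma_ir$ for $i\ge1$.
\end{itemize}

The next lemma provides our examples. For $S\subset X=[-1,1]^d$ we use the truncated signed distance
\[
f_S(x):=\min\{1,2\operatorname{dist}(x,X\setminus S)\}-\min\{1,2\operatorname{dist}(x,S)\}.
\]
We write $x=(x',x_d)$ and call $\{x\in X:x_d\ge b(x')\}$ the epigraph of $b$.

\begin{lemma}\label{lem:examples}
In i)--iii), let $d\ge2$ and let $\F$ consist of the functions $f_S$ for the sets $S$ described.
\begin{itemize}
\item[i)] For the epigraphs of the functions $b\colon[-1,1]^{d-1}\to[-\frac12,\frac12]$ in the H\"older unit ball of order $s\ge1$, both (C$_\rho$) and (S$_\rho$) hold with $\rho=(d-1)/s$.
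\item[ii)] Let $N$ be sufficiently large. For the sets whose relative boundary meets at most $N2^{k(d-1)}$ closed dyadic cubes of side length $2^{-k}$ for every $k\ge0$, both conditions hold with $\rho=d-1$.
\item[iii)] For the epigraphs of arbitrary functions, (S$_{d-1}$) holds and $v(r)\le A r^{-(d-1)}$, where $A$ depends only on $d$.
\item[iv)] Let $X$ be the unit ball of a separable infinite-dimensional Hilbert space, and let $\F$ consist of the functions $2\langle w,\cdot\,\rangle$ with $\|w\|\le1$, clipped at $\pm1$. Then both conditions hold with $\rho=2$.
\end{itemize}
\end{lemma}

\section{Oracle Inequality and Learning Rates}\label{sec:main}

We first construct the rule. Throughout, $u_j:=2^{-j}$. The rule produces forecasts $p\in[-1,1]$ of $\xi$, and we begin with the functions by which a forecast is checked.

Fix integers $0\le\ell\le m$ and signs $a_\ell,\dots,a_m\in Y$, and put $a_{m+1}:=0$. These signs will be the predictions of a chain of classifiers at one point, where $a_\ell$ comes from the most complex classifier and $a_m$ from the simplest. For $p\in[-1,1]$ and $z\in[0,1]$, let $i=i(p,z)$ be the integer $\lfloor z-\log_2(32|p|)\rfloor$ clipped to $\{\ell,\dots,m+1\}$, with $i(0,z):=m+1$. Thus $i$ is the confidence level of $p$, and $z$ only serves to smooth the rounding. For $\ell\le j\le m+1$ we define
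\[
\psi_j:=\begin{cases}a_j&\text{if } j\le i\text{ and } a_k\ne\sign p\text{ for some }k\in\{j,\dots,i\},\\ 0&\text{otherwise,}\end{cases}
\]
and for $\ell\le j\le m$ we put
\[
w_j=w_j(a_j,\dots,a_m;p):=\int_0^1(\psi_j-\psi_{j+1})\,dz .
\]
The following pointwise inequality takes the place of the splitting of the risk in \cite{BS18}.

\begin{lemma}\label{lem:split}
Each $w_j$ is continuous in $p$ and satisfies $|w_j|\le2$. For all $p,\xi\in[-1,1]$ we have
\begin{equation}\label{eq:split}
|\xi|\,\eins_{\{\xi\sign p<0\}}\le2\sum_{j=\ell}^m\Big(w_j\,(\xi-p)-\frac{u_j}{64}\,w_j^2\Big)+4|\xi|\,\eins_{\{a_\ell\xi<0\}}+\sum_{j=\ell+1}^{m+1}u_j\eins_{\{a_j\ne a_{j-1},\ |\xi|\le u_j\}} .
\end{equation}
\end{lemma}

Now fix a prior $\pi$ and a sequence $\bx\in X^n$. We choose forecasts that keep the first sum in (\ref{eq:split}) small for all chains at once. A \emph{test} is a tuple $\omega=(\ell,j,m,g^j,\dots,g^m)$ with $0\le\ell\le j\le m\le n$ and $g^k\in Y^n$. Its weight, and its stake in round $t$, are
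\[
\Pi(\omega):=(m+2)^{-4}\prod_{k=j}^m\pi_\bx(g^k),\qquad W_{\omega,t}(p):=2^{-8}u_j\,w_j(g_t^j,\dots,g_t^m;p).
\]
Starting from $K_{\omega,0}:=1$, we proceed as follows for $t=1,\dots,n$. Let
\[
S_t(p):=\sum_\omega\Pi(\omega)K_{\omega,t-1}W_{\omega,t}(p).
\]
If $S_t(1)\ge0$, put $p_t:=1$. Otherwise, if $S_t(-1)\le0$, put $p_t:=-1$. In the remaining case let $p_t$ be the smallest zero of the continuous function $S_t$. Then update
\[
K_{\omega,t}:=K_{\omega,t-1}\big(1+W_{\omega,t}(p_t)(y_t-p_t)\big).
\]
The forecast $p_t$ is a function of $\bx$ and $y_1,\dots,y_{t-1}$. For $x\in X$, let $f_{D,t}(x)$ be the sign of the forecast $p_t$ obtained when $x_t$ is replaced by $x$. The \emph{multiscale forecasting rule} (MFR) with prior $\pi$ is the majority vote
\[
f_D:=\sign\sum_{t=1}^nf_{D,t}.
\]

\begin{theorem}\label{thm:oracle}
Let $P$ be any distribution, let $0\le\ell\le m\le n$, and let $Q_\ell,\dots,Q_m$ be probability measures on $Y^n$ that may depend measurably on $\bx$. Draw $\bx\sim P_X^n$. Given $\bx$, draw $g^j\sim Q_j$ and a uniform index $T\in\{1,\dots,n\}$ independently, and write $\xi_T:=\xi(x_T)$. Then the MFR with prior $\pi$ satisfies
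\begin{align}
\E\,\Ex(f_D)\le{}&8\,\E\,|\xi_T|\eins_{\{g^\ell_T\xi_T<0\}}+2\sum_{j=\ell+1}^mu_j\Pr\big(g^j_T\ne g^{j-1}_T,\ |\xi_T|\le u_j\big)\nonumber\\
&+2u_{m+1}P_X(|\xi|\le u_{m+1})+\frac{2^{11}}{n}\bigg(\sum_{j=\ell}^m\frac{\E\KL(Q_j\|\pi_\bx)}{u_j}+\frac{4\log(m+2)}{u_m}\bigg).\label{eq:oracle}
\end{align}
\end{theorem}

For $\ell=m$ this is a PAC-Bayesian oracle inequality of the familiar kind, which balances the complexity of one classifier against the noise on all of $X$. The gain comes from longer chains. Only the most complex classifier enters the approximation error, and only the simplest is balanced against the noise on all of $X$. Every other classifier is balanced against the noise on the set where it differs from the next simpler one. If the chain approximates some $f\in\F$ at decreasing margins, these sets are shrinking neighborhoods of the decision boundary. This leads to our main result.

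\begin{theorem}\label{thm:upper}
There is a universal constant $C$ with the following property. For every class $\F$ and every $n\ge1$ there is a prior, depending only on $\F$ and $n$, such that the MFR satisfies
\[
\sup_{P\in\Pc(\F,B,M)}\E\,\Ex(f_D)\le C\,\eps_n\log^3(n+1)
\]
simultaneously for all margin conditions $(B,M)$, where $\eps_n$ is given by (\ref{eq:eps}).
\end{theorem}

Since every $P$ satisfies its own margin condition, this is a bound for each individual distribution. The next theorem shows that no rule can do substantially better under any margin condition.

\begin{theorem}\label{thm:lower}
Let $\F$ satisfy (A). For every margin condition $(B,M)$, every $n\ge1$ and every learning rule $D\mapsto h_D$ we have
\[
\sup_{P\in\Pc(\F,B,M)}\E\,\Ex(h_D)\ge\frac{\eps_n}{32}.
\]
This remains true if the rule is given $P_X$.
\end{theorem}

A logarithmic gap cannot be avoided in a statement that only involves $v$. Indeed, if $\F$ is a $Y$-valued VC class that contains the Bayes classifier and $|\xi|\ge1/2$, then $\eps_n$ is of order $1/n$. For some of these classes, however, the minimax risk is of order $(\log n)/n$, see \cite{MN}.

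We now turn to the polynomial conditions (\ref{eq:poly}). For $0<\alpha\le\beta<\infty$, $q\in(0,\infty]$ and $\rho>0$, we put $\theta:=q/(q+1)\in(0,1]$ and
\begin{equation}\label{eq:kappa}
\kappa:=\begin{cases}
2-\theta+\rho/\beta&\text{if }\alpha\le\theta\beta,\\
2+(\rho-\alpha)/\beta&\text{if }\theta\beta<\alpha\le\rho,\\
2-\theta+\theta\rho/\alpha&\text{if }\alpha>\max\{\theta\beta,\rho\}.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:poly}
Let $\Pc$ be the set of all $P$ for which some $f\in\F$ satisfies (\ref{eq:poly}). There are $C$ and $n_0$, depending only on $\alpha,\beta,q,\rho,c,A$ and $a$, such that the following statements hold for $n\ge n_0$.
\begin{itemize}
\item[i)] Under (C$_\rho$), the MFR with the prior from (C$_\rho$) satisfies $\sup_{P\in\Pc}\E\,\Ex(f_D)\le Cn^{-1/\kappa}$. In the critical case $\theta\beta<\alpha=\rho$, the bound has an additional factor $\log n$.
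\item[ii)] If $v(r)\le Ar^{-\rho}$ for all $r\in(0,1]$, then the rule of Theorem \ref{thm:upper} satisfies $\sup_{P\in\Pc}\E\,\Ex(f_D)\le Cn^{-1/\kappa}\log^3n$.
\item[iii)] Under (S$_\rho$), every rule satisfies $\sup_{P\in\Pc}\E\,\Ex(h_D)\ge n^{-1/\kappa}/C$. Suppose in addition that $q=\alpha/\gamma$ and $\beta\le\alpha+\gamma$ for some $\gamma>0$. Then this bound remains true if we also require $\Delta_f^\gamma\le|\xi|$. For $\beta=\alpha+\gamma$ we may even require $\xi=|f|^\gamma\sign f$.
\end{itemize}
\end{theorem}

The rules in i) and ii) do not depend on $\alpha,\beta,q$ or $c$. One can also adapt to countably many classes. If $\pi^{(1)},\pi^{(2)},\dots$ are their priors, then passing from $\pi^{(k)}$ to $\sum_i2^{-i}\pi^{(i)}$ increases each divergence in (\ref{eq:oracle}) by at most $k\log2$, which changes only the constants.

\section{Comparison of Rates}\label{sec:comp}

We begin with the setting of \cite[Section 4]{BS18}. There $X=[-1,1]^d$, the distance to the decision boundary is denoted by $\Delta_\eta$, and the assumptions are the following.
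\begin{itemize}
\item[(i)] The set $\{\xi=0\}$ is the common relative boundary of $\{\xi>0\}$ and $\{\xi<0\}$, and it is a Lipschitz image of a bounded subset of $\mathbb R^{d-1}$.
\item[(ii)] The margin exponent is $\alpha$.
\item[(iii)] The function $|\xi|$ is bounded from above and from below by multiples of $\Delta_\eta^\gamma$.
\end{itemize}
Let $d\ge2$ and $\gamma>0$. By (i), the set $S=\{\xi>0\}$ is covered by Lemma \ref{lem:examples} ii) for some $N$, and $\Delta_{f_S}=\min\{1,2\Delta_\eta\}$. By (ii) and (iii), we have $\beta=\alpha+\gamma$ and $q=\alpha/\gamma$. Hence Theorem \ref{thm:poly} i) gives the rate
\begin{equation}\label{eq:source}
n^{-\frac{\alpha+\gamma}{\alpha+2\gamma+d-1}}.
\end{equation}
This rate is optimal. Indeed, for the Lipschitz epigraphs of Lemma \ref{lem:examples} i), the distributions with $\xi=|f|^\gamma\sign f$ in Theorem \ref{thm:poly} iii) satisfy (i)--(iii). In place of $d-1$, the bound for the histogram rule in \cite{BS18} has $d-\gamma/(1+\gamma)$, and the bound for SVMs in \cite[Section 8.3]{SC} has $d$. The bound for localized SVMs in \cite{BS22} matches (\ref{eq:source}) up to an arbitrarily small loss in the exponent if $\gamma\ge1$, and it is slower if $\gamma<1$. This setting belongs to the first case of (\ref{eq:kappa}), where a single level suffices. The other two cases use the whole chain.

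Second, we consider smooth boundaries as in Lemma \ref{lem:examples} i), so that $\rho=(d-1)/s$. Assume only a margin exponent $\alpha$ and a noise exponent $q$. Then $\beta=\alpha$, and (\ref{eq:kappa}) becomes
\begin{equation}\label{eq:mene}
\kappa=\max\Big\{1+\frac\rho\alpha,\ 2-\theta+\frac{\theta\rho}\alpha\Big\}.
\end{equation}
For $\alpha=1>\rho$ this is the rate of \cite{Ts04}. For $\alpha\ge1$, Kim, Ohn and Kim \cite{KOK} obtain, up to logarithms, the rate with $\kappa=2-\theta+\rho/\alpha$ for neural networks. That value is strictly larger than (\ref{eq:mene}) for every finite $q$, so their bound is optimal only for $q=\infty$.

For boundaries that are H\"older continuous of order $s<1$ and noiseless labels, Garc\'ia and Petersen \cite{GP} prove the lower bound $n^{-\alpha/(\alpha+d-1)}$. They point out the gap to the known upper bound, which is $n^{-s\alpha/(s\alpha+d-1)}$ up to logarithms. By Lemma \ref{lem:examples} iii) and Theorem \ref{thm:poly} ii), their lower bound is attained up to logarithms, and no continuity of the boundary is needed for this.

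Third, Lemma \ref{lem:examples} iv) covers linear classifiers in a Hilbert space, which is the model behind kernel methods. Here Theorem \ref{thm:poly} gives the exact minimax rate $n^{-1/\kappa}$ with $\rho=2$, independently of any dimension, unless $\theta\beta<\alpha=2$. We are not aware of an earlier determination of this rate. The formula also contains results in which the distance plays no separate role. If $\xi$ itself belongs to $\F$, we can take $f=\xi$, $\alpha=q$ and $\beta=q+1$, and obtain $\kappa=(q+2+\rho)/(q+1)$. For a H\"older ball of order $s$ we have $\rho=d/s$, and this is the rate of \cite[Section 4]{AT}. For $Y$-valued classes, $v$ is the VC dimension, and we recover the rates of \cite{MN,HWX} up to logarithms.

Fourth, we discuss the location of the noise. In \cite{BS18}, the improvement over the rate of \cite{AT} is attributed to the control of the noise from below, which forces the critical noise to lie near the boundary. This condition is essential for the analysis of the histogram rule given there. For the minimax rate, however, Theorem \ref{thm:poly} iii) shows that it adds nothing to the noise exponent that it implies. In particular, (\ref{eq:source}) remains attainable if the lower bound in (iii) is replaced by the noise exponent $\alpha/\gamma$. The gain over \cite{AT} is therefore due to the size of the boundary. Among all distributions with given exponents, those with noise at the boundary are already the hardest.

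What does help is noise that is not concentrated at the boundary. Suppose that $v(r)$ is of order $r^{-\rho}$ and that $q<\infty$, and consider
\[
B(r)=r^\alpha,\qquad M(r,u)=r^\alpha u^q .
\]
This condition holds, for example, if $\Delta_f$ and $|\xi|$ are independent and satisfy (\ref{eq:poly}) with $c=1$. The minimum in (\ref{eq:eps}) is then of order $\min\{r^\alpha u^{q+1},r^{-\rho}/(nu)\}$. Maximizing it is a linear program in $(\log r,\log u)$, with an optimum at $r=1$ or at $u=1$. We find that $\eps_n$ is of order
\[
\max\big\{n^{-\frac{q+1}{q+2}},\ n^{-\frac{\alpha}{\alpha+\rho}}\big\}.
\]
So the noise and the geometry no longer interact. For $\alpha>\rho$, this is polynomially faster than the rate given by (\ref{eq:mene}), although the margin and noise exponents are the same. For $\alpha\ge(q+1)\rho$, the complexity of the boundary disappears from the exponent. This effect cannot be expressed by the exponents in (\ref{eq:poly}).

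Finally, we list what our results do not provide. They hold in expectation. The MFR sums over exponentially many tests, so it shows what is statistically possible but is not a practical algorithm. We do not know the smallest possible power of the logarithm in Theorem \ref{thm:upper}, nor the exact logarithmic factor in the critical case of Theorem \ref{thm:poly}.

\section{Proofs}\label{sec:proofs}

\begin{proofof}{Lemma \ref{lem:examples}}
We start with a sufficient condition for (C$_\rho$). Suppose that for every $r\in(0,1]$ there is a finite set $\G_r$ of classifiers with $\log|\G_r|\le A'r^{-\rho}$, such that for each $f\in\F$ some $g\in\G_r$ equals $\sign f$ on $\{|f|\ge r\}$. Let $\pi_\bx$ be the law of $(g(x_t))_t$, where $k\ge0$ is drawn with probability $2^{-k-1}$ and $g$ is drawn uniformly from $\G_{2^{-k}}$. Given $f$ and $r$, choose $k$ with $r/2<2^{-k}\le r$, and let $Q$ be the point mass given by the corresponding $g\in\G_{2^{-k}}$. Then $\KL(Q\|\pi_\bx)\le(k+1)\log2+A'2^{k\rho}\le Ar^{-\rho}$ for a suitable $A$. Since $\eins_{\{|f|<r\}}\le e^{1-|f|/r}$, condition (C$_\rho$) follows.

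i) If $S$ is the epigraph of $b$ and $|f_S(x)|\ge r$, then $|x_d-b(x')|\ge r/2$. Hence the epigraphs of an $(r/3)$-net of the H\"older ball in the supremum norm yield a set $\G_r$ as above. By \cite{KT}, there is such a net whose cardinality has a logarithm of order $r^{-(d-1)/s}$.

To prove (S$_\rho$), fix a smooth function $\varphi$ with values in $[0,1]$ and support in $(-1,1)^{d-1}$ that equals $1$ on $[-\frac12,\frac12]^{d-1}$. For $\delta\in(0,1]$, choose $k=\lfloor1/\delta\rfloor^{d-1}$ disjoint cubes $z_i+(-\delta,\delta)^{d-1}$ in $[-1,1]^{d-1}$, and put
\[
b_\sigma:=-c_0\delta^s\sum_{i=1}^k\sigma_i\,\varphi\big((\,\cdot-z_i)/\delta\big).
\]
For a sufficiently small $c_0\le1/2$, depending only on $s$ and $d$, these functions lie in the H\"older unit ball. The function $b_\sigma$ equals $-\sigma_ic_0\delta^s$ within distance $\delta/2\ge c_0\delta^s$ of $z_i$. Hence the associated $f_\sigma$ equals $2c_0\delta^s\sigma_i$ at $(z_i,0)$. It also equals $1$ at $(0,\dots,0,1)$. Taking $r=2c_0\delta^s$ gives (S$_\rho$).

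ii) For large $N$ the class contains the class from i) with $s=1$, which gives (S$_{d-1}$). For (C$_{d-1}$) we count trees as in \cite{SN}. Let $k$ be minimal with $2\sqrt d\,2^{-k}<r$. Starting from the cubes of side length $1$, recursively subdivide every dyadic cube of side length larger than $2^{-k}$ that meets the boundary of $S$. This produces $O(N2^{k(d-1)})$ cubes in total. A leaf that does not meet the boundary lies in $S$ or in its complement, and we label it accordingly. On all other leaves we have $|f_S|<r$, and we label them arbitrarily. A labeled tree can be encoded with two bits per cube, so we obtain $\log|\G_r|=O(Nr^{-(d-1)})$.

iii) Condition (S$_{d-1}$) again follows from i). Let $x$ and $\tilde x$ be two points of an $r$-shattered set with $x_d\le\tilde x_d$, and choose an epigraph $S$ with $f_S(x)\ge r$ and $f_S(\tilde x)\le-r$. If $|x'-\tilde x'|<r/2$, then $(\tilde x',x_d)\in S$ and hence $\tilde x\in S$, a contradiction. So the projections of the points to $[-1,1]^{d-1}$ are $(r/2)$-separated, and a volume comparison bounds their number.

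iv) We use Gaussian measures as in \cite{LS}. Let $Z$ be a standard Gaussian vector in the span of $x_1,\dots,x_n$. Let $\pi_\bx$ be the law of $(\sign\langle Z,x_t\rangle)_t$, and let $Q$ be the law of $(\sign\langle Z+2w/r,x_t\rangle)_t$. Only the projection of $w$ onto the span matters, so data processing gives $\KL(Q\|\pi_\bx)\le2r^{-2}$. With $z=|f(x_t)|/r$, the $t$-th sign differs from $\sign f(x_t)$ with probability at most $e^{-z^2/2}\le e^{1-z}$. For (S$_2$), take orthonormal vectors $x_0,\dots,x_k$ with $k=\lfloor r^{-2}\rfloor$, and $w=\frac12x_0+\frac r2\sum_{i=1}^k\sigma_ix_i$.
\end{proofof}

\begin{proofof}{Lemma \ref{lem:split}}
The bound $|w_j|\le2$ is clear. The $\psi_j$ depend on $(p,z)$ only through $i(p,z)$ and $\sign p$. The Lebesgue measure of the set of $z$ on which $i(p,z)$ takes a given value is continuous in $p$. For $p$ near $0$ we have $i=m+1$ for all $z$, and then $\psi_j=a_j$ for either sign of $p$, because $a_{m+1}=0$. Hence $w_j$ is continuous.

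Fix $z$ and put $\delta_j:=\psi_j-\psi_{j+1}$. Since $\psi_{m+1}=0$, we have
\[
G:=\sum_{j=\ell}^m\Big(\delta_j(\xi-p)-\frac{u_j}{64}\delta_j^2\Big)=\psi_\ell\,(\xi-p)-\frac1{64}\sum_{j=\ell}^mu_j\delta_j^2 .
\]
By Jensen's inequality, $w_j^2\le\int_0^1\delta_j^2\,dz$. So it suffices to prove (\ref{eq:split}) with its first sum replaced by $G$. The definition of $i$ gives
\begin{equation}\label{eq:level}
|p|\ge u_i/64\quad\text{if } i\le m,\qquad |p|\le u_i/16\quad\text{if } i>\ell .
\end{equation}
Let $k$ be the smallest index in $\{\ell+1,\dots,m+1\}$ with $a_k\ne a_{k-1}$. It exists since $a_{m+1}=0$, and we have $a_\ell=\dots=a_{k-1}$. We shall use the identity $a_\ell\xi+2|\xi|\eins_{\{a_\ell\xi<0\}}=|\xi|$, and we distinguish three cases.

If $i<k$ and $a_\ell=\sign p$, then all $\psi_j$ vanish and $G=0$. The left-hand side of (\ref{eq:split}) equals $|\xi|\eins_{\{a_\ell\xi<0\}}$, so the inequality holds.

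If $i<k$ and $a_\ell\ne\sign p$, then $\psi_j=a_\ell$ for $j\le i$ and $\psi_j=0$ for $j>i$. Thus $\delta_i=a_\ell$, and all other $\delta_j$ vanish. Since $i\le m$, (\ref{eq:level}) yields
\[
G=a_\ell\xi+|p|-u_i/64\ge a_\ell\xi .
\]
Hence $2G+4|\xi|\eins_{\{a_\ell\xi<0\}}\ge2|\xi|$.

If $i\ge k$, then one of $a_{k-1}$ and $a_k$ differs from $\sign p$, so $\psi_j=a_\ell$ for all $j\le k-1$. Thus $\delta_j=0$ for $j<k-1$, and $\sum_ju_j\delta_j^2\le8u_{k-1}=16u_k$. Moreover, $|p|\le u_k/16$ by (\ref{eq:level}). It follows that $G\ge a_\ell\xi-u_k/2$, and therefore
\[
2G+4|\xi|\eins_{\{a_\ell\xi<0\}}\ge2|\xi|-u_k\ge|\xi|-u_k\eins_{\{|\xi|\le u_k\}} .
\]
The term subtracted on the right is the $k$-th term of the last sum in (\ref{eq:split}).
\end{proofof}

\begin{proofof}{Theorem \ref{thm:oracle}}
The proof has three parts. We first bound the gains of the tests for fixed data, then take expectations, and finally pass from the forecasts to the classifier.

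\emph{Part 1:} Fix $\bx$ and $y_1,\dots,y_n$. The weights of the tests sum to at most $\sum_{m\ge0}(m+2)^{-2}\le1$. We have $|W_{\omega,t}(p_t)(y_t-p_t)|\le1/64$, so all $K_{\omega,t}$ are positive. By the choice of $p_t$,
\[
\sum_\omega\Pi(\omega)(K_{\omega,t}-K_{\omega,t-1})=S_t(p_t)(y_t-p_t)\le0 ,
\]
and hence $\sum_\omega\Pi(\omega)K_{\omega,n}\le1$.

Fix $j\in\{\ell,\dots,m\}$, and keep only the tests $\omega=(\ell,j,m,g^j,\dots,g^m)$ in this sum. Let $\E_g$ denote the expectation over the independent $g^k\sim Q_k$. We may assume that all divergences are finite. A change of measure and Jensen's inequality give
\[
\E_g\log K_{\omega,n}\le4\log(m+2)+\sum_{k=j}^m\KL(Q_k\|\pi_\bx).
\]
Write $w_{j,t}:=w_j(g^j_t,\dots,g^m_t;p_t)$. Since $\log(1+z)\ge z-z^2$ for $|z|\le1/2$ and $(y_t-p_t)^2\le4$, we also have
\[
\log K_{\omega,n}\ge2^{-8}u_j\sum_{t=1}^n\Big(w_{j,t}(y_t-p_t)-\frac{u_j}{64}w_{j,t}^2\Big).
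\]
We combine the two inequalities, divide by $2^{-8}u_j$, and sum over $j$. Using $\sum_{j\le k}u_j^{-1}\le2u_k^{-1}$, we obtain
\begin{equation}\label{eq:gain}
\E_g\sum_{t=1}^n\sum_{j=\ell}^m\Big(w_{j,t}(y_t-p_t)-\frac{u_j}{64}w_{j,t}^2\Big)\le2^9\bigg(\sum_{k=\ell}^m\frac{\KL(Q_k\|\pi_\bx)}{u_k}+\frac{4\log(m+2)}{u_m}\bigg).
\end{equation}

\emph{Part 2:} Now let $D\sim P^n$. Given $\bx$, the labels are independent of each other and of the $g^k$, and $y_t$ has mean $\xi(x_t)$. Both $p_t$ and $w_{j,t}$ are determined by $\bx$, the $g^k$ and $y_1,\dots,y_{t-1}$. After taking expectations in (\ref{eq:gain}), we may therefore replace $y_t$ by $\xi(x_t)$. We apply Lemma \ref{lem:split} with $a_k=g^k_t$, $p=p_t$ and $\xi=\xi(x_t)$, and average over $t$. Since $a_{m+1}\ne a_m$ always holds, this shows that
\begin{equation}\label{eq:online}
\frac1n\sum_{t=1}^n\E\,|\xi(x_t)|\,\eins_{\{\xi(x_t)\sign p_t<0\}}
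\end{equation}
is at most half of the right-hand side of (\ref{eq:oracle}).

\emph{Part 3:} The function $f_{D,t}$ does not depend on $(x_t,y_t)$, and $f_{D,t}(x_t)=\sign p_t$. Hence the $t$-th expectation in (\ref{eq:online}) equals $\E\,\Ex(f_{D,t})$. If $f_D(x)\xi(x)<0$, then $f_{D,t}(x)\xi(x)<0$ for at least $n/2$ indices $t$. Consequently $\Ex(f_D)\le\frac2n\sum_t\Ex(f_{D,t})$, and (\ref{eq:oracle}) follows.
\end{proofof}

\begin{proofof}{Theorem \ref{thm:upper}}
We first construct the prior. Fix $\bx\in X^n$ and $k\in\{1,\dots,n\}$. To each $f\in\F$ we associate the vector in $\{-1,1,*\}^n$ whose $t$-th entry is $\sign f(x_t)$ if $v(|f(x_t)|)\le k$, and $*$ otherwise. Let $\Hc_k$ be the set of these vectors.

The set $\Hc_k$ shatters no $k+1$ indices in the sense of Lemma \ref{lem:disamb}. Otherwise, choose one function for each sign pattern, and let $r$ be the smallest of the finitely many values $|f(x_t)|$ involved. Then $v(r)\le k$, and in particular $r>0$. But $k+1$ points would be $r$-shattered, which is impossible.

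Let $\G_k\subset Y^n$ be the set that Lemma \ref{lem:disamb} provides for $\Hc_k$. Let $\pi_\bx$ be the average of the uniform distributions on $\G_1,\dots,\G_n$. Then every $g\in\G_k$ satisfies
\begin{equation}\label{eq:code}
\log\frac1{\pi_\bx(g)}\le\log n+k\log_2(n+1)\log(n+1)\le3k\log^2(n+1).
\end{equation}

Now let $P$ and $f$ satisfy (\ref{eq:cond}), and write $\eps:=\eps_n$. We have $\eps\le1$, and the choice $r=u=1$ in (\ref{eq:eps}) shows that $\eps\ge1/n$. For integers $k\ge0$, put $Z_k:=\{x:v(\Delta_f(x))>k\}$. These sets decrease in $k$, and $Z_0=X$. As $v$ is non-increasing, $Z_k$ is an increasing union of countably many sets $\{\Delta_f\le r\}$ with $v(r)\ge k+1$. By (\ref{eq:cond}), (\ref{eq:eps}) and monotone convergence,
\begin{equation}\label{eq:min}
\min\Big\{\int_{Z_k}|\xi|\,dP_X,\ \ u\,P_X\big(Z_k\cap\{|\xi|\le u\}\big),\ \ \frac{k+1}{nu}\Big\}\le\eps\qquad\text{for all } u\in(0,1].
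\end{equation}
Let $k_j:=\lfloor n\eps u_j\rfloor$, and let $m$ be the largest index with $k_m\ge1$. Then $0\le m\le\log_2n$ and $k_{m+1}=0$. Since $(k_j+1)/(nu_j)>\eps$, (\ref{eq:min}) shows that for each $j$ at least one of the inequalities
\begin{equation}\label{eq:alt}
\int_{Z_{k_j}}|\xi|\,dP_X\le\eps,\qquad u_jP_X\big(Z_{k_j}\cap\{|\xi|\le u_j\}\big)\le\eps
\end{equation}
holds. For $j=0$ the second implies the first. Let $\ell$ be the largest $j\le m+1$ for which the first inequality holds. If $\ell=m+1$, then $\int_X|\xi|\,dP_X\le\eps$, and every classifier has excess risk at most $\eps$. So assume that $\ell\le m$. Then the second inequality in (\ref{eq:alt}) holds for $\ell<j\le m+1$.

For $\ell\le j\le m$, let $Q_j$ be the point mass at a vector $g^j\in\G_{k_j}$ that extends the element of $\Hc_{k_j}$ associated with $f$. If $x_t\notin Z_{k_j}$, then $\Delta_f(x_t)=|f(x_t)|>0$, so that $g^j_t=\sign f(x_t)$ and $g_t^j\xi(x_t)\ge0$. It follows that $g^\ell_t\xi(x_t)<0$ implies $x_t\in Z_{k_\ell}$. Since $Z_{k_{j-1}}\subset Z_{k_j}$, it also follows that $g^j_t\ne g^{j-1}_t$ implies $x_t\in Z_{k_j}$.

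We insert this into (\ref{eq:oracle}), and use (\ref{eq:code}), (\ref{eq:alt}), $Z_{k_{m+1}}=X$, $k_j/(nu_j)\le\eps$ and $1/(nu_m)\le\eps$. The result is
\[
\E\,\Ex(f_D)\le8\eps+2(m+1)\eps+2^{11}\big(3(m+1)\log^2(n+1)+4\log(m+2)\big)\eps .
\]
As $m\le\log_2n$, the assertion follows.
\end{proofof}

\begin{proofof}{Theorem \ref{thm:lower}}
Fix $r\in[0,1]$, $u\in(0,1]$ and an integer $1\le k\le v(r)$. If $r>0$, choose $k$ points that are $r$-shattered, together with functions $f_\sigma$ that witness this. By (A) such points exist, and they differ from $x_0$. If $r=0$, choose any $k$ distinct points different from $x_0$, and any functions $f_\sigma\in\F$. Lemma \ref{lem:assouad} gives the lower bound $\frac1{32}\min\{B(r),uM(r,u),k/(nu)\}$, using distributions with a common marginal. It remains to take the supremum over $k$, $r$ and $u$.
\end{proofof}

\begin{proofof}{Theorem \ref{thm:poly}}
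We write $\lesssim$ and $\asymp$ for inequalities and equalities up to constants that depend only on the parameters listed in the theorem. The distributions in $\Pc$ are those that satisfy the margin condition
\[
B(r)=\min\{1,(cr)^\beta\},\qquad M(r,u)=\min\{1,(cr)^\alpha,(cu)^q\}.
\]

i) Let $\eps:=n^{-1/\kappa}$, and let $(P,f)$ satisfy (\ref{eq:poly}). Then $\Delta_f=|f|>0$ and $f\xi\ge0$ almost surely. For every finite measure $\nu$ on $X$ we have
\[
\int e^{-\Delta_f/r}\,d\nu=\int_0^\infty e^{-t}\,\nu(\Delta_f\le tr)\,dt .
\]
Together with (\ref{eq:poly}), this gives $\int e^{-\Delta_f/r}dP_X\lesssim r^\alpha$ and $\int|\xi|e^{-\Delta_f/r}dP_X\lesssim r^\beta$.

Let $m$ be the smallest integer with $u_m\le\eps^{1-\theta}/c$. Then $u_m\asymp\eps^{1-\theta}$, and $m\le n$ for large $n$. The noise exponent yields $u_{m+1}P_X(|\xi|\le u_{m+1})\le\eps$, also for $q=\infty$. In all cases of (\ref{eq:kappa}) we have $\kappa>2-\theta$, and hence
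\[
\frac{\log(m+2)}{nu_m}\lesssim\eps^{\kappa-1+\theta}\log(m+2)\lesssim\eps .
\]
Given $\ell\le m$ and $0<r_\ell\le\dots\le r_m\le1$, let $Q_j$ be the measure that (C$_\rho$) provides for $f$ and $r_j$. If $g^j_t\ne g^{j-1}_t$, then one of the two signs differs from $\sign f(x_t)$. Thus Theorem \ref{thm:oracle} gives
\begin{equation}\label{eq:polybound}
\E\,\Ex(f_D)\lesssim\eps+r_\ell^\beta+\sum_{j=\ell+1}^mu_jr_j^\alpha+\sum_{j=\ell}^m\frac{r_j^{-\rho}}{nu_j}.
\end{equation}
If $\alpha\le\theta\beta$, we take $\ell=m$ and $r_m=\eps^{1/\beta}$. The last term is then of order $\eps^{\kappa-1+\theta-\rho/\beta}=\eps$, which proves the assertion in this case.

Now let $\alpha>\theta\beta$. Let $\ell$ be the smallest integer with $u_\ell\le\eps^{1-\alpha/\beta}/c$, so that $\ell\le m$ and $u_\ell\asymp\eps^{1-\alpha/\beta}$. Put $r_j:=(nu_j^2)^{-1/(\alpha+\rho)}$. These numbers increase in $j$, and $r_m\le1$ for large $n$, since $nu_m^2\asymp\eps^{2-2\theta-\kappa}\to\infty$. They satisfy
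\[
u_jr_j^\alpha=\frac{r_j^{-\rho}}{nu_j}=n^{-\frac\alpha{\alpha+\rho}}\,u_j^{\frac{\rho-\alpha}{\alpha+\rho}}=:t_j .
\]
We have $\kappa\ge2+(\rho-\alpha)/\beta$, with equality for $\alpha\le\rho$. Therefore $nu_\ell^2\gtrsim\eps^{-(\alpha+\rho)/\beta}$, which means $r_\ell^\beta\lesssim\eps$.

It remains to bound $\sum_jt_j$. If $\alpha<\rho$, the $t_j$ decrease geometrically and $r_\ell\asymp\eps^{1/\beta}$, so the sum is of order $t_\ell\asymp\eps$. If $\alpha>\rho$, they increase geometrically and $r_m\asymp\eps^{\theta/\alpha}$, so the sum is of order $t_m\asymp\eps$. If $\alpha=\rho$, each of the $O(\log n)$ terms equals $n^{-1/2}=\eps$. Now (\ref{eq:polybound}) proves i).

ii) Suppose that the minimum in (\ref{eq:eps}) equals $\eps\in(0,1]$ at some $(r,u)$, and put $R:=cr$. Then $R\ge\eps^{1/\beta}$, $u\ge\eps R^{-\alpha}$ and $cu\ge\eps^{1-\theta}$. Hence
\[
n\le\frac{Ar^{-\rho}}{u\eps}\lesssim\eps^{-2}R^{-\rho}\min\{R^\alpha,\eps^\theta\}.
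\]
Over $R\ge\eps^{1/\beta}$, the right-hand side is largest at $R=\eps^{1/\beta}$ in the first two cases of (\ref{eq:kappa}), and at $R=\eps^{\theta/\alpha}$ in the third. In each case its maximum is $\eps^{-\kappa}$. Thus $\eps_n\lesssim n^{-1/\kappa}$, and Theorem \ref{thm:upper} applies.

iii) Let $\eps:=n^{-1/\kappa}$. In the three cases of (\ref{eq:kappa}) we choose, respectively,
\[
(r,u)=(\eps^{1/\beta},\eps^{1-\theta}),\qquad(r,u)=(\eps^{1/\beta},\eps^{1-\alpha/\beta}),\qquad(r,u)=(\eps^{\theta/\alpha},\eps^{1-\theta}).
\]
In each case $r^\beta\ge\eps$, $ur^\alpha\ge\eps$, $u\ge\eps^{1-\theta}$ and $r^{-\rho}/(nu)=\eps$. Hence $B(r)\ge\eps$ and $uM(r,u)\ge\eps$. For large $n$ we have $r\le a$, and Lemma \ref{lem:assouad}, applied to the points from (S$_\rho$), gives the lower bound $a\eps/32$.

Finally, let $q=\alpha/\gamma$ and $\beta\le\alpha+\gamma$, so that $\theta=\alpha/(\alpha+\gamma)$. The first case of (\ref{eq:kappa}) then occurs exactly for $\beta=\alpha+\gamma$. In the first and third cases we have $u=r^\gamma$, and in the second we have $u=r^{\beta-\alpha}\ge r^\gamma$. Under the distribution $P_\sigma$ of Lemma \ref{lem:assouad}, the pair $(f_\sigma,\xi)$ equals $(1,1)$ at $x_0$ and $(\sigma_ir,\sigma_iu)$ at $x_i$. At all other points, which form a null set, we choose the version $\xi=|f_\sigma|^\gamma\sign f_\sigma$. This proves the remaining assertions.
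\end{proofof}

\appendix
\section{Appendix}

The first lemma and its proof are due to Alon, Hanneke, Holzman and Moran \cite{AHHM}. The second is an instance of Assouad's method, see \cite[Chapter 2]{Ts09}. We include both proofs for completeness.

\begin{lemma}\label{lem:disamb}
Let $\Hc\subset\{-1,1,*\}^n$ be non-empty. Say that $\Hc$ shatters $I\subset\{1,\dots,n\}$ if every element of $Y^I$ is the restriction of an element of $\Hc$. If $\Hc$ shatters no $k+1$ indices, then there is a $\G\subset Y^n$ with $|\G|\le(n+1)^{k\log_2(n+1)}$ such that every $h\in\Hc$ agrees with some $g\in\G$ at all $t$ with $h_t\ne*$.
\end{lemma}

\begin{proofof}{Lemma \ref{lem:disamb}}
For $\Hc'\subset\Hc$, let $N(\Hc')$ be the number of sets shattered by $\Hc'$. Then $N(\Hc')\le(n+1)^k$, and $N(\Hc')\ge1$ if $\Hc'$ is non-empty. For $\sigma\in Y$, put $\Hc'_{t,\sigma}:=\{h\in\Hc':h_t=\sigma\}$. A set $I$ shattered by $\Hc'_{t,1}$ or by $\Hc'_{t,-1}$ does not contain $t$ and is shattered by $\Hc'$. If it is shattered by both, then $\Hc'$ also shatters $I\cup\{t\}$. Hence
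\[
N(\Hc'_{t,1})+N(\Hc'_{t,-1})\le N(\Hc').
\]

Given $h\in\Hc$, start with $\Hc'=\Hc$ and go through $t=1,\dots,n$. Let $\sigma$ maximize $N(\Hc'_{t,\sigma})$, with $\sigma=1$ in case of a tie. If $h_t\ne-\sigma$, put $g_t:=\sigma$. Otherwise put $g_t:=-\sigma$, mark $t$, and replace $\Hc'$ by $\Hc'_{t,-\sigma}$. The vector $g$ extends $h$, and $h$ always remains in $\Hc'$. Each mark reduces $N(\Hc')$ by at least half, so there are at most $k\log_2(n+1)$ marks. Since $g$ is determined by the set of marks, the bound on $|\G|$ follows.
\end{proofof}

\begin{lemma}\label{lem:assouad}
Let $(B,M)$ be a margin condition, $r\in[0,1]$ and $u\in(0,1]$. Let $x_0,\dots,x_k$ be distinct points. For $\sigma\in Y^k$, let $f_\sigma\in\F$ satisfy $f_\sigma(x_0)=1$ and, if $r>0$, also $\sigma_if_\sigma(x_i)\ge r$ for all $i\ge1$. Then there are distributions $P_\sigma$ with a common marginal on $\{x_0,\dots,x_k\}$ and with $\xi(x_0)=1$ and $\xi(x_i)=\sigma_iu$, such that $(P_\sigma,f_\sigma)$ satisfies (\ref{eq:cond}) and every rule has
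\[
\max_\sigma\E_{P_\sigma^n}\Ex(h_D)\ge\frac1{32}\min\Big\{B(r),\ uM(r,u),\ \frac k{nu}\Big\}.
\]
\end{lemma}

\begin{proofof}{Lemma \ref{lem:assouad}}
Define $\mu\in[0,1]$ by $\mu u=\min\{B(r),uM(r,u),k/(4nu)\}$. Give mass $\mu/k$ to each of $x_1,\dots,x_k$, and mass $1-\mu$ to $x_0$. At $x_0$ we have $\Delta_{f_\sigma}=\xi=1$, so this point only affects the constraints involving $B(1)$ and $M(1,1)$, which hold trivially. At the other points we have $\Delta_{f_\sigma}\ge r$ and $|\xi|=u$. Hence (\ref{eq:cond}) follows from $\mu u\le B(r)$, $\mu\le M(r,u)$ and monotonicity.

Let $\sigma$ and $\sigma'$ differ only in the $i$-th coordinate. The Hellinger affinity of $P_\sigma$ and $P_{\sigma'}$ is
\[
1-\frac\mu k+\frac\mu k\sqrt{1-u^2}\ge1-\frac{\mu u^2}k .
\]
By Le Cam's inequality, the probabilities of misclassifying $x_i$ under $P^n_\sigma$ and under $P^n_{\sigma'}$ add up to at least
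\[
\frac12\Big(1-\frac{\mu u^2}k\Big)^{2n}\ge\frac12\Big(1-\frac{2n\mu u^2}k\Big)\ge\frac14 .
\]
Such an error adds $\mu u/k$ to the excess risk. Summing over $i$ and averaging over $\sigma$ gives the lower bound $\mu u/8$.
\end{proofof}

\end{document}
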